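\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, mathtools}
\usepackage[margin=1.1in]{geometry}


\newcommand{\g}{{\mathfrak g}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cv}{{\mathcal V}}
\newcommand{\hcc}{\widehat{\mathcal C}}
\newcommand{\mm}{{\mathbf m}}
\newcommand{\nn}{{\mathbf n}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\En}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\ccap}{\operatorname{cap}}
\newcommand{\ccup}{\operatorname{cup}}
\newcommand{\hc}{{HC}}
\newcommand{\lam}{\lambda}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
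\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\numberwithin{equation}{section}

\title[Irreducible Harish-Chandra bimodules]{Irreducible Harish-Chandra bimodules in Deligne categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the irreducible Harish-Chandra bimodules in the Deligne categories $\Rep(GL_t)$, $\Rep(O_t)$ and $\Rep(Sp_t)$ by multisegments. This refines Utiralova's criterion for the category $HC_{\chi,\psi}$ to be nonzero, and extends it from transcendental $t$ to all complex $t$. We also determine which irreducible bimodules have finite $K$-type, and for which central characters $\psi$ the algebra $U_\psi$ is simple.
\end{abstract}

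\maketitle

\section{Introduction}

The categories $\Rep(GL_t)$, $\Rep(O_t)$ and $\Rep(Sp_t)$ of Deligne and Milne \cite{DM,D} allow the dimension of the defining representation of a classical group to be any complex number $t$. Each of them contains a Lie algebra $\g$, and Etingof \cite{E} began the study of Harish-Chandra bimodules over $U(\g)$. Write $\hc_{\chi,\psi}$ for the category of such bimodules with left central character $\chi$ and right central character $\psi$. Etingof asked when $\hc_{\chi,\psi}$ is nonzero (Question 3.25), and when the central quotient $U_\psi$ of $U(\g)$ is not simple (Problem 3.23).

Utiralova \cite{U1} answered the first question for $GL_t$ with $t$ transcendental: the difference $\chi(u)-\psi(u)$ of the generating functions of the two characters has to be an integer combination of exponentials, and this suffices. Hu and Utiralova \cite[Appendix]{U2} gave the analogue for $O_t$ and $Sp_t$, under the same assumption on $t$. The paper \cite{U2} also constructs a family of irreducible bimodules of finite $K$-type, and with it a family of non-simple algebras $U_\psi$. It leaves the classification of such bimodules open.

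Our main result is Theorem \ref{tmain}. It holds for all $t\in\C$ and all three series. For $GL_t$ it says the following (see Section \ref{sprelim} for the notation).
\begin{itemize}
\item The irreducible objects of $\hc_{\chi,\psi}$ correspond bijectively to the pairs of multisegments $(\mm,\nn)$ such that
$$
\chi(u)-\psi(u)=\sum_{b\in\mm}e^{bu}-\sum_{c\in\nn}e^{-cu}.
$$
\item The criterion of \cite{U1} is therefore valid for every $t$. We also find exactly which objects of $\Rep(GL_t)$ admit a nonzero map to a bimodule in $\hc_{\chi,\psi}$.
\item If $(e^{u/2}-e^{-u/2})^2\psi(u)$ is an integer combination of exponentials, then all irreducible objects of $\hc_{\chi,\psi}$ have finite $K$-type and $U_\psi$ has infinite length. Otherwise none of them has finite $K$-type and $U_\psi$ is simple.
\end{itemize}
For $t\notin\Z$ we work in the setting of \cite{E,U1}. For $t\in\Z$ the Deligne category has to be enlarged to an abelian one, and we use presheaves. The other natural choice is the abelian envelope \cite{EHS,C}. We prove the nonvanishing criterion there too.

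The proofs use diagrams in place of ultraproducts. Morphisms between free bimodules are described by the affine Brauer categories of Brundan, Comes, Nash and Reynolds \cite{BCNR} and of Rui and Song \cite{RS}, which go back to Nazarov \cite{N}. Lemma \ref{lbasis} is a version of their basis theorems. The classification then follows the usual lowest weight argument for a category with a triangular basis; see \cite{GRS} for the cyclotomic case and \cite{B} for the graded case. The condition in the third item says that the generating series of dotted loops is rational. Such rationality is familiar from the theory of cyclotomic quotients \cite{AMR,BSW,SW}. Our main new tool is Lemma \ref{lkey}, which handles both the rational and the non-rational case.

In the rational case we do not compute the multiplicities of the $K$-types, list all ideals of $U_\psi$, or classify the irreducible bimodules in the abelian envelope (see Remark \ref{renv}).

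\section{Preliminaries}\label{sprelim}

\subsection{Notations}

Let $t\in\C$, let $G$ be $GL$ or $O$, and let $\cc=\Rep(G_t)$, with generating object $V$ of dimension $t$. For $Sp$ see Remark \ref{rsp}. A \emph{letter} is $V$ or $V^*$, and a \emph{word} is a tensor product $X=X_1\otimes\dots\otimes X_n$ of letters. Its length is $|X|=n$. We put $[r,s]=V^{\otimes r}\otimes (V^*)^{\otimes s}$. For $G=O$ we identify $V^*$ with $V$ and \emph{always take $s=0$}.

The morphisms between two words have a basis of Brauer diagrams, oriented if $G=GL$. A strand of a diagram is a \emph{cap} if both ends are in the source, a \emph{cup} if both are in the target, and a \emph{through strand} otherwise. We write $\sigma_i$, $\ccap_i$, $\ccup_i$ for the flip, the evaluation and the coevaluation in positions $i,i+1$.

The degenerate affine Hecke algebra $H_r$ is generated by $\C[S_r]$ and $\C[x_1,\dots,x_r]$, with relations $x_{i+1}\sigma_i-\sigma_ix_i=1$ and $x_j\sigma_i=\sigma_ix_j$ for $j\ne i,i+1$. We put $H_{r,s}=H_r\otimes H_s$ and call its polynomial generators $x_1,\dots,x_{r+s}$. This algebra has the basis $x^aw$, where $x^a$ is a monomial and $w\in S_r\times S_s$. It is a finite module over its center $\C[x_1,\dots,x_{r+s}]^{S_r\times S_s}$. All $H_{r,s}$-modules will be right modules. A module has \emph{content} $(b;c)=(b_1,\dots,b_r;c_1,\dots,c_s)$ if the center acts by evaluation at this point.

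A \emph{segment} is a set $\{a,a+1,\dots,a+k\}\subset\C$ with $k\in\Z_{\ge0}$. A \emph{multisegment} $\mm$ is a finite, possibly empty, multiset of segments. Its \emph{entries} are the elements of its segments, counted with multiplicity, and $\sum_{b\in\mm}$ denotes the sum over the entries.

\subsection{Basic results and definitions}

We need the Zelevinsky classification in the following form.

\begin{theorem}[\cite{Z}; see \cite{Su} for the degenerate algebra]\label{tzel}
The simple $H_r$-modules are finite-dimensional and correspond bijectively to the multisegments with $r$ entries. The content of a simple module is the list of entries of its multisegment.
\end{theorem}

Let $\hcc$ be the category of linear functors from $\cc^{op}$ to vector spaces, with the tensor product extended from $\cc$ by colimits. It is abelian, the words are compact projective generators, and $M(X)=\Hom(X,M)$ for $X\in\cc$. If $t\notin\Z$, then $\cc$ is semisimple \cite{D}, so $\hcc=\Ind(\cc)$.

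The Lie algebra $\g$ is $V\otimes V^*$ for $G=GL$ and $\Lambda^2V$ for $G=O$. It has a natural action on each object of $\cc$, hence of $\hcc$. Let $U=U(\g)\in\hcc$, with its usual filtration $F_dU$, and let $Z=\Hom(\one,U)$ be its center. Symmetrization is an isomorphism $\bigoplus_{i\le d}S^i\g\to F_dU$, and $\gr U=S\g$. This is the PBW theorem, which in characteristic zero does not require semisimplicity \cite[1.3.7]{DMo}.

\begin{definition}
A \emph{bimodule} is a $U$-bimodule in $\hcc$ on which the adjoint action of $\g$ is the natural one.
\end{definition}

Such a bimodule is the same thing as a right $U$-module in $\hcc$, because the left action of $\g$ is the sum of the right action and the natural action. For $X\in\cc$ we have the free bimodule $U\otimes X$. The right action is on the factor $U$, the left action is on both factors, and bimodule maps $U\otimes X\to M$ are identified with elements of $M(X)$.

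\begin{remark}\label{rsp}
The category $\Rep(Sp_t)$ is obtained from $\Rep(O_{-t})$ by changing the sign of the symmetry on pairs of words of odd length \cite[Section 2.6]{E}. Since $\g$ is a summand of a word of even length, this affects neither $U$ nor its bimodules. So our results for $O_{-t}$ are also results for $Sp_t$.
\end{remark}

\subsection{Dotted diagrams}

Let $\Omega:\one\to\g\otimes\g$ be the Casimir tensor, normalized as follows. For $G=GL$ it acts on two equal letters by the flip $\sigma$, and on two different letters by $-\ccup\circ\ccap$. For $G=O$ it acts on $V\otimes V$ by $\sigma-\ccup\circ\ccap$. The Casimir element then acts on a letter by $\kappa=t$ and $\kappa=t-1$ respectively. For a word $X$ we define the \emph{dots}
$$
x_i=\frac\kappa2+\sum_{j=0}^{i-1}\Omega_{ji}\in\En(U\otimes X),\qquad 1\le i\le |X|,
$$
where the index $0$ refers to left multiplication on $U$. They are bimodule maps.

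For a letter $Y$, the action of $\Omega$ on $M\otimes Y$ is functorial in the left module $M$. Hence the dots commute with each other, $x_j$ commutes with $\sigma_i$ for $j\ne i,i+1$, and
\begin{equation}\label{efar}
\ccap_1x_j=x_{j-2}\ccap_1,\qquad x_j\ccup_1=\ccup_1x_{j-2}\qquad(j\ge3).
\end{equation}
The definition of $x_i$ and the $\g$-invariance of caps and cups give
\begin{gather}
x_{i+1}\sigma_i-\sigma_ix_i=\Omega_{i,i+1}\sigma_i,\label{ecross}\\
\ccap_i(x_i+x_{i+1})=0,\qquad (x_i+x_{i+1})\ccup_i=0.\label{ecap}
\end{gather}

The spaces $\Hom(X,U\otimes X')$ of bimodule maps $U\otimes X\to U\otimes X'$ are filtered by the PBW degree, compatibly with composition. Diagrams have degree $0$ and dots have degree $1$. The symbol of $x_i$ is that of $\Omega_{0i}$. Thus, \emph{modulo terms of lower degree, a dot can be slid to the other end of its strand}, with a change of sign if the strand is a cap or a cup.

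For a letter $Y$ we use the word $Y\otimes Y^*$ to define
$$
\omega^Y_k=\ccap_1x_1^k\ccup_1\in\En(U)=Z,\qquad k\ge 0.
$$

\begin{lemma}[cf. \cite{BCNR,RS}]\label{lbasis}
The algebra $Z$ is the polynomial algebra on the $\omega_k^V$ with $k\ge1$, where $k$ is even if $G=O$.

Let $X,X'$ be words, and choose one end of each strand of each Brauer diagram $D:X\to X'$. The maps $x^aDx^b$, where the monomials involve only the chosen ends, form a $Z$-basis of $\Hom(X,U\otimes X')$. Their symbols form a basis of the associated graded module over $\gr Z$.
\end{lemma}

\begin{proof}
The degree $d$ part of the associated graded space is $\Hom(X,S^d\g\otimes X')$. This is a space of coinvariants of the span of the diagrams $X\to(V\otimes V^*)^{\otimes d}\otimes X'$. For $G=GL$ the group acting is $S_d$. For $G=O$ it is $S_2\wr S_d$, and each flip inside a factor $V\otimes V$ acts with a minus sign.

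Join the two ends in each of the $d$ factors and mark the junction with a dot. The orbits of diagrams become Brauer diagrams $X\to X'$ with additional closed loops, carrying $d$ dots in total and at least one on each loop. An orbit contributes one basis vector, unless some element of its stabilizer acts by $-1$. The stabilizer is generated by rotations of loops, permutations of equal loops and, for $G=O$, reflections of loops. Only the reflections give a sign, namely $(-1)^k$ for a loop with $k$ dots.

Up to nonzero scalars, the symbol of $x_i$ adds a dot to a strand and the symbol of $\omega^V_k$ adds a loop with $k$ dots. This proves the graded statements, and the others follow by induction on the degree.
\end{proof}

\subsection{Central characters}

For a letter $Y$ put
$$
B^Y(z)=1+\theta(z)\sum_{k\ge0}\omega_k^Yz^{-k-1}\in Z[[z^{-1}]],
$$
where $\theta(z)=1$ for $G=GL$ and $\theta(z)=z/(z-\frac12)$ for $G=O$. Let $\delta(u)=e^{u/2}-e^{-u/2}$. We define $p_k,C_k\in Z$ by
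$$
\log B^V(z)=\sum_{k\ge1}\frac{p_k}{k}z^{-k},\qquad
C(u)=\sum_{k\ge0}C_k\frac{u^k}{k!}=\frac1{\delta(u)}\sum_{k\ge1}p_k\frac{u^k}{k!}.
$$
Then $C_0=t$, and the $C_k$ generate $Z$. Finally, put
$$
\phi_V(x)=e^{xu},\quad\phi_{V^*}(x)=-e^{-xu}\quad(G=GL),\qquad
\phi_V(x)=e^{xu}-e^{-xu}\quad(G=O).
$$
For $GL_t$ with $t$ transcendental, part (2) of the next lemma is proved in \cite{U1}.

\begin{lemma}\label{lcenter}
\begin{enumerate}
\item $B^{V^*}(z)B^V(-z)=1$.
\item For a word $X$, the left and the right action of $C(u)$ on $U\otimes X$ satisfy
$$
C(u)_{\rm left}-C(u)_{\rm right}=\delta(u)\sum_{i=1}^{|X|}\phi_{X_i}(x_i).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to prove (2) when $X$ is a letter $Y$. Indeed, applying $-\otimes_UM$ then gives the same identity on $M\otimes Y$ for every left module $M$, and we add up these identities for $M=U\otimes X_1\otimes\dots\otimes X_{i-1}$ and $Y=X_i$.

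Each coefficient of either identity is now an equality in some $\Hom(X,F_dU\otimes X)$. In the diagram basis of $\bigoplus_{i\le d}\Hom(X,S^i\g\otimes X)$, the coordinates of both sides are polynomials in $t$. When $t=N$ is a large integer, the functor to ordinary representations of $G_N$ is injective on this space. So we may work with $\gl_N$, or with $\mathfrak{so}_N$ for $N$ even. There it suffices to test the identities on $L$ and $L\otimes Y$ for irreducible finite-dimensional modules $L$, since these separate the elements of the enveloping algebra.

Let $\lam$ be the highest weight of $L$ plus $\rho$. For $\gl_N$ let $\lam_1,\dots,\lam_N$ be its coordinates. For $\mathfrak{so}_N$ let them be its coordinates together with their negatives. The Perelomov--Popov formula (\cite{PP}, see also \cite{N}) states that
$$
B^V(z)|_L=\prod_{i=1}^N\frac{z-\lam_i+\frac12}{z-\lam_i-\frac12},
$$
and the same holds for $B^{V^*}$ with $-\lam_i$ in place of $\lam_i$. This gives (1), and it shows that $C(u)|_L=\sum_ie^{\lam_iu}$.

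On a summand $L'$ of $L\otimes Y$, the dot acts by half the difference of the Casimir eigenvalues of $L'$ and $L$. For $\gl_N$ and $Y=V$, passing to $L'$ replaces some $\lam_i$ by $\lam_i+1$, and the dot acts by $\lam_i+\frac12$. For $Y=V^*$ it replaces some $\lam_i$ by $\lam_i-1$, and the dot acts by $-\lam_i+\frac12$. For $\mathfrak{so}_N$ it replaces a pair $\pm\lam_i$ by $\pm(\lam_i+1)$, and the dot acts by $\lam_i+\frac12$. In each case $C(u)|_{L'}-C(u)|_L=\delta(u)\phi_Y(x_1)|_{L'}$.
\end{proof}

\begin{definition}\label{drational}
The generating function of a central character $\psi:Z\to\C$ is $\psi(u)=\psi(C(u))/\delta(u)$. We call $\psi$ \emph{rational} if $\delta(u)^2\psi(u)$ is a finite integer combination of exponentials $e^{au}$, $a\in\C$.
\end{definition}

\begin{note}
The proof above shows that our $C_k$, $k\ge1$, are those of \cite{U1}. That paper divides by $e^u-1$ and sets $C_0=1$. So our $\chi(u)-\psi(u)$ is $e^{u/2}$ times the one in \cite{U1}, which only shifts all exponents by $\frac12$. In Definition \ref{drational} the value $C_0=t$ matters.
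\end{note}

\begin{lemma}\label{lrec}
Let $Y$ be a letter. A central character $\psi$ is rational if and only if there is a nonzero polynomial $f(x)=\sum_af_ax^a$ such that $\sum_af_a\psi(\omega^Y_{a+k})=0$ for all $k\ge0$.
\end{lemma}

\begin{proof}
The recurrence says that $f(z)\sum_k\psi(\omega^Y_k)z^{-k-1}$ is a polynomial. So $f$ exists if and only if $\psi(B^Y(z))$ is a rational function. By Lemma \ref{lcenter}(1) we may take $Y=V$. The equality $\psi(B^V(z))=\prod_j(z-\beta_j)/(z-\alpha_j)$ is equivalent to $\psi(p_k)=\sum_j(\alpha_j^k-\beta_j^k)$ for all $k$, that is, to $\delta(u)^2\psi(u)=\sum_j(e^{\alpha_ju}-e^{\beta_ju})$. Since $\delta(u)^2\psi(u)$ vanishes at $u=0$, it has this form exactly when $\psi$ is rational.
\end{proof}

\section{The category $\hc_{\chi,\psi}$}

\subsection{Definitions and notations}

Fix a central character $\psi$. Let $U_\psi=U/U\ker\psi$, and let $\cb_\psi$ be the category of all bimodules on which $Z$ acts on the right through $\psi$.

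\begin{definition}[\cite{E,U1}]\label{dhc}
The category $\hc_{\chi,\psi}$ consists of the $M\in\cb_\psi$ which are generated by the image of an object of $\cc$, and on which $Z$ acts on the left through $\chi$. A bimodule $M$ has \emph{finite $K$-type} if $\dim M(X)<\infty$ for all $X\in\cc$.
\end{definition}

By Zorn's lemma, a nonzero object of $\hc_{\chi,\psi}$ has an irreducible quotient.

Let $\ca$ be the category whose objects are the words, and in which $\ca(X,X')$ is the space of bimodule maps $U_\psi\otimes X\to U_\psi\otimes X'$. The bimodules $U_\psi\otimes X$ are compact projective generators of $\cb_\psi$. Therefore $\cb_\psi$ is equivalent to the category of right $\ca$-modules, a bimodule $M$ going to the collection of spaces $M(X)$. We identify the two categories. For $v\in M(X')$ and $f\in\ca(X,X')$ we write $vf=v\circ f\in M(X)$.

Since $X$ is compact and projective, $\ca(X,X')=\Hom(X,U\otimes X')\otimes_Z\C_\psi$. Hence the maps $x^aDx^b$ of Lemma \ref{lbasis} form a $\C$-basis of $\ca(X,X')$, and those with at most $d$ dots span the $d$-th term $F_d\ca(X,X')$ of the induced filtration.

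We will use the following equation in the unknowns $b_i,c_j\in\C$:
\begin{equation}\label{estar}
\chi(u)-\psi(u)=
\begin{cases}
\sum_{i=1}^re^{b_iu}-\sum_{j=1}^se^{-c_ju},& G=GL,\\[3pt]
\sum_{i=1}^r(e^{b_iu}-e^{-b_iu}),& G=O.
\end{cases}
\end{equation}
A solution $(b;c)$ is said to have \emph{size} $(r,s)$. Given a solution and any $a\in\C$, we get a larger solution by adding a \emph{cancelling pair}. This means appending $a$ to $b$ and $-a$ to $c$ if $G=GL$, and appending both $a$ and $-a$ to $b$ if $G=O$.

\subsection{Standard bimodules}

A \emph{cap diagram} is a Brauer diagram $D:X\to[r,s]$ without cups, whose through strands preserve the order among equal letters. A \emph{dotted cap diagram} is a map $Dx^a$, where $x^a$ involves only the left ends of the caps. Dotted cup diagrams $[r,s]\to X'$ are defined in the same way, upside down.

Each Brauer diagram factors uniquely as a cap diagram, followed by an element of some $S_r\times S_s$, followed by a cup diagram. Sliding dots, we see that the products
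\begin{equation}\label{etri}
\gamma'\,(x^aw)\,\gamma:\ X\to[r,s]\to[r,s]\to X'
\end{equation}
form a basis of $\ca(X,X')$. Here $(r,s)$ is arbitrary, $\gamma$ is a dotted cap diagram, $w\in S_r\times S_s$, $x^a$ is any monomial, and $\gamma'$ is a dotted cup diagram. The products with at most $d$ dots span $F_d\ca(X,X')$.

Let $I_m$ be the ideal of $\ca$ spanned by the maps that factor through a word of length less than $m$.

\begin{lemma}\label{ltri}
The ideal $I_m$ is spanned by the products \eqref{etri} with $r+s<m$. Consequently, for $m=r+s$ we have $\ca([r,s],[r,s])/I_m\simeq H_{r,s}$, and $\ca(X,[r,s])/I_m$ is a free left $H_{r,s}$-module on the dotted cap diagrams $X\to[r,s]$.
\end{lemma}

\begin{proof}
By \eqref{ecross}, the relations of $H_{r,s}$ hold in $\ca([r,s],[r,s])$ modulo $I_{r+s}$.

We prove the first claim by induction on $m$, starting from $I_0=0$. Assume it for $m$, and consider a composite $gf$ through a word of length $m$. After permuting letters, this word is some $[r,s]$. Expand $f$ and $g$ in the basis \eqref{etri}. Modulo $I_m$, the map $f$ is a combination of maps $h\gamma$, and $g$ is a combination of maps $\gamma'h'$, where $h,h'$ have the form $x^aw$. Modulo $I_m$, the product $h'h$ is again a combination of elements $x^aw$. This gives the claim for $m+1$. The remaining claims follow by comparing bases.
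\end{proof}

\begin{definition}
The \emph{standard bimodule} $\Delta_\psi(E)\in\cb_\psi$ of an $H_{r,s}$-module $E$ is given by
$$
\Delta_\psi(E)(X)=E\otimes_{H_{r,s}}\big(\ca(X,[r,s])/I_{r+s}\big).
$$
\end{definition}

For example, $U_\psi=\Delta_\psi(\C)$ with $r=s=0$. By Lemma \ref{ltri},
\begin{equation}\label{estd}
\Delta_\psi(E)(X)=\bigoplus_\gamma E\gamma,\qquad E\gamma\simeq E,
\end{equation}
where $\gamma$ runs over the dotted cap diagrams $X\to[r,s]$. In particular, $\Delta_\psi$ is exact, and $\Delta_\psi(E)$ is generated by $\Delta_\psi(E)([r,s])=E$. It vanishes on all words of length at most $r+s$, except for the permutations of $[r,s]$. Taking $X=V\otimes V^*\otimes[r,s]$ shows that \emph{a nonzero standard bimodule never has finite $K$-type}.

If $M\in\cb_\psi$ vanishes on the words of length less than $r+s$, then $M([r,s])$ is an $H_{r,s}$-module, and the definition gives
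\begin{equation}\label{euniv}
\Hom(\Delta_\psi(E),M)=\Hom_{H_{r,s}}(E,M([r,s])).
\end{equation}

\begin{lemma}\label{lchar}
Let $E\neq0$ be a finite-dimensional $H_{r,s}$-module with content $(b;c)$. Then $\Delta_\psi(E)\in\hc_{\chi,\psi}$, where $\chi$ is given by \eqref{estar}.
\end{lemma}

\begin{proof}
An element $v\in E$ is a bimodule map $U_\psi\otimes[r,s]\to\Delta_\psi(E)$, so it commutes with the left action of $C_k$. By Lemma \ref{lcenter}(2), this action on $U_\psi\otimes[r,s]$ is an $S_r\times S_s$-invariant polynomial in the dots. Such a polynomial multiplies $v$ by its value at $(b;c)$. Since a basis of $E$ generates $\Delta_\psi(E)$, the lemma follows.
\end{proof}

\subsection{Irreducible bimodules}

\begin{theorem}\label{tclass}
If $E$ is a simple $H_{r,s}$-module, then $\Delta_\psi(E)$ has a unique irreducible quotient $L_\psi(E)$. Every irreducible object of $\cb_\psi$ is isomorphic to $L_\psi(E)$ for a unique $(r,s)$ and a unique $E$ up to isomorphism. It lies in $\hc_{\chi,\psi}$ if and only if the content of $E$ solves \eqref{estar}.
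\end{theorem}

\begin{proof}
Since $E$ is simple and generates $\Delta_\psi(E)$, a subbimodule $K$ is proper if and only if $K([r,s])=0$. So the sum of all proper subbimodules is proper, and $L_\psi(E)$ is the quotient by it. The shortest words on which $L_\psi(E)$ is nonzero are the permutations of $[r,s]$, and $L_\psi(E)([r,s])=E$. Thus $L_\psi(E)$ determines $(r,s)$ and $E$.

Let $L$ be irreducible. Choose $[r,s]$ of minimal length with $E=L([r,s])\neq0$. For a nonzero submodule $E'\subset E$, the map $\Delta_\psi(E')\to L$ given by \eqref{euniv} is nonzero, hence surjective. Evaluating on $[r,s]$ gives $E'=E$. So $E$ is simple and $L\simeq L_\psi(E)$. The last claim follows from Lemma \ref{lchar}.
\end{proof}

\subsection{Bimodules $N(\chi,\psi,X)$}

For $X\in\cc$, let $N(\chi,\psi,X)$ be the largest quotient of $U_\psi\otimes X$ with left central character $\chi$, as in \cite{E,U1}. For a bimodule $M$ with central characters $\chi,\psi$ we have $\Hom(N(\chi,\psi,X),M)=M(X)$.

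An indecomposable object $X\in\cc$ is a direct summand of some $[r,s]$, and $r-s$ is determined by $X$ when $G=GL$. We call the pair $(r,s)$ with minimal $r+s$ the \emph{size} of $X$. For example, if $t\notin\Z$, the simple object of $\Rep(GL_t)$ labelled by partitions $(\lam,\mu)$ has size $(|\lam|,|\mu|)$.

\begin{theorem}\label{tN}
Let $X$ be indecomposable of size $(r,s)$, or let $X=[r,s]$. Then $N(\chi,\psi,X)\ne0$ if and only if \eqref{estar} has a solution of size $(r,s)$.
\end{theorem}

\begin{proof}
If $N(\chi,\psi,X)\ne0$, it has an irreducible quotient $L_\psi(E)$, where $E$ is a module over some $H_{r',s'}$. The content of $E$ solves \eqref{estar}. We have $L_\psi(E)(X)\ne0$, so by \eqref{estd} there is a cap diagram $[r,s]\to[r',s']$. Adding one cancelling pair for each of its caps gives a solution of size $(r,s)$.

Conversely, let $(b;c)$ be a solution of size $(r,s)$, and put
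\begin{equation}\label{eprinc}
E=\C_{(b;c)}\otimes_{\C[x_1,\dots,x_{r+s}]}H_{r,s}.
\end{equation}
This module has content $(b;c)$ and restricts to the regular representation of $S_r\times S_s$. Let $\varepsilon\in\En_\cc([r,s])$ be an idempotent with image $X$. Its image in $\C[S_r\times S_s]\subset H_{r,s}$ is nonzero. Otherwise $\varepsilon$ would be a combination of diagrams with caps. This is false for $X=[r,s]$, and for indecomposable $X$ it would make $X$ a summand of a shorter word, by the Krull--Schmidt theorem. Hence $\Delta_\psi(E)(X)=E\varepsilon\neq0$. By Lemma \ref{lchar}, we get a nonzero map $N(\chi,\psi,X)\to\Delta_\psi(E)$.
\end{proof}

\subsection{Isolating a cap}\label{scap}

In this subsection $E$ is a finite-dimensional $H_{r,s}$-module and $M=\Delta_\psi(E)$. Let $X$ be a word of length $n$, and let $S=\C[x_1,\dots,x_n]$. By \eqref{estd}, $M(X)$ is a finitely generated $S$-module.

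Put $F_dM(X)=E\cdot F_d\ca(X,[r,s])$. This filtration is compatible with the action of $\ca$. By the basis \eqref{etri}, $F_dM(X)$ is the sum of those $E\gamma$ in \eqref{estd} for which $\gamma$ has at most $d$ dots.

For a cap diagram $D:X\to[r,s]$, let $\Lambda_D\subset\C^n$ be the linear subspace given by
$$
x_i+x_j=0\ \text{ if $\{i,j\}$ is a cap},\qquad x_l=0\ \text{ if $l$ lies on a through strand}.
$$
Then there is an isomorphism of graded $S$-modules
\begin{equation}\label{egr}
\gr M(X)\simeq\bigoplus_DE\otimes\C[\Lambda_D],
\end{equation}
where $S$ acts on the second factors. Indeed, the variables at the left ends of the caps are coordinates on $\Lambda_D$. A dot at the right end of a cap slides to the left end with a sign. A dot on a through strand slides to $[r,s]$ and is absorbed by $E$, so it does not raise the filtration. Similarly, a permutation of the letters of $X$ maps the summand of $D$ isomorphically onto the summand of the diagram with the permuted caps.

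Suppose now that $X=Y\otimes Y^*\otimes X'$, where $Y$ is a letter, and put
$$
M'=\sum_{a\ge0}M(X')\ccap_1x_1^a\subset M(X).
$$
By \eqref{efar} and \eqref{ecap}, $M'$ is an $S$-submodule. By \eqref{efar}, it is the sum of those $E\gamma$ for which $\gamma$ has the cap $\{1,2\}$. Cups act on it in a simple way:
\begin{equation}\label{eloop}
(v\ccap_1x_1^a)\,x_1^k\ccup_1=\psi(\omega^Y_{a+k})\,v,\qquad v\in M(X').
\end{equation}
The next lemma lets us move any vector into $M'$. Let $\xi=(1,-1,0,\dots,0)\in\C^n$. Note that $\xi\in\Lambda_D$ whenever $D$ has the cap $\{1,2\}$.

\begin{lemma}\label{lkey}
There is a polynomial $p\in S$ such that $M(X)p\subset M'$ and the top degree part of $p$ does not vanish at $\xi$.
\end{lemma}

\begin{proof}
Give $Q=M(X)/M'$ the quotient filtration. Then $\gr Q$ is the sum of the summands in \eqref{egr} for which $D$ does not have the cap $\{1,2\}$. In such a diagram, position $1$ lies on a through strand or is joined to some $j\ge3$. So $\gr Q$ is annihilated by the homogeneous polynomial
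$$
q=x_1\prod_{j=3}^n(x_1+x_j),
$$
and $q(\xi)=1$.

Let $v_1,\dots,v_l$ be a basis of $F_0Q$. The space $F_dQ$ is spanned by the $v_if$ with $f\in S$ of degree at most $d$. Hence $v_iq=\sum_jv_ja_{ji}$ for some $a_{ji}\in S$ of degree less than $\deg q$. The polynomial $p=\det(q\cdot\mathrm{Id}-(a_{ji}))$ annihilates every $v_i$, and so it annihilates $Q$. Its top degree part is $q^l$.
\end{proof}

\subsection{The non-rational case}

\begin{theorem}\label{tirr}
Suppose that $\psi$ is not rational, and let $E$ be any $H_{r,s}$-module. Then every subbimodule of $\Delta_\psi(E)$ equals $\Delta_\psi(E')$ for a submodule $E'\subset E$. In particular, $L_\psi(E)=\Delta_\psi(E)$ for all simple $E$.
\end{theorem}

\begin{proof}
A subbimodule $K$ contains $\Delta_\psi(E')$, where $E'=K([r,s])$. After dividing by $\Delta_\psi(E')$, we may assume that $K([r,s])=0$, and we must show that $K=0$.

Assume first that $\dim E<\infty$. Suppose that $K\ne0$, and take a nonzero $v\in K(X)$ with $X$ as short as possible. Then $|X|>r+s$. The symbol of $v$ has a nonzero component in the summand of \eqref{egr} of some $D$, and $D$ has a cap. After permuting the letters, we may assume that this cap is $\{1,2\}$, so that $X=Y\otimes Y^*\otimes X'$.

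Take $p$ from Lemma \ref{lkey}. Since $\xi\in\Lambda_D$, the top degree part of $p$ is nonzero in the domain $\C[\Lambda_D]$. Therefore $vp\ne0$. Since $vp\in M'$, we can write
$$
vp=\sum_av_a\ccap_1x_1^a,
$$
where the $v_a\in\Delta_\psi(E)(X')$ are not all zero. For each $k\ge0$ the vector $vp\,x_1^k\ccup_1$ lies in $K(X')=0$. By \eqref{eloop},
$$
\sum_a\psi(\omega^Y_{a+k})\,v_a=0\qquad\text{for all }k\ge0.
$$
Apply a linear functional that does not vanish on all the $v_a$. By Lemma \ref{lrec}, $\psi$ is rational, which is a contradiction.

Next let $E$ be finitely generated. Let $J$ be an ideal of finite codimension in the center of $H_{r,s}$. Then $E/EJ$ is finite-dimensional. The image of $K$ in $\Delta_\psi(E/EJ)$ vanishes on $[r,s]$, so it is zero, and $K\subset\Delta_\psi(EJ)$. As $E$ is a finite module over the center, Krull's intersection theorem gives $\bigcap_JEJ=0$. By \eqref{estd}, $K=0$.

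In general, $\Delta_\psi(E)$ is the union of the standard bimodules of the finitely generated submodules of $E$, and $K$ meets each of them trivially.
\end{proof}

\subsection{The rational case}

\begin{theorem}\label{trat}
If $\psi$ is rational, then every irreducible object of $\cb_\psi$ has finite $K$-type.
\end{theorem}

\begin{proof}
Let $L=L_\psi(E)$, where $E$ is a simple $H_{r,s}$-module. We show that $\dim L(X)<\infty$ by induction on $n=|X|$. This is clear for $n\le r+s$, so let $n>r+s$.

Every Brauer diagram $[r,s]\to X$ has a cup. Sliding dots and using induction on the degree, we see that $\ca([r,s],X)$ is spanned by the maps $\pi x_1^k\ccup_1g$. Here $\pi:Y\otimes Y^*\otimes X'\to X$ is a permutation of letters and $g\in\ca([r,s],X')$. A nonzero $v\in L(X)$ generates $L$, so it is not killed by all of $\ca([r,s],X)$. Thus $v\pi x_1^k\ccup_1\ne0$ for some $\pi$ and $k$. There are only finitely many $\pi$. So it is enough to show, for $X=Y\otimes Y^*\otimes X'$, that
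$$
R=\{v\in L(X)\ :\ vx_1^k\ccup_1=0\text{ for all }k\ge0\}
$$
has finite codimension in $L(X)$.

By \eqref{efar} and \eqref{ecap}, $R$ is a submodule over $S=\C[x_1,\dots,x_n]$. The quotient $L(X)/R$ is a finitely generated $S$-module. Its annihilator $J$ contains the following polynomials.
\begin{itemize}
\item The polynomial $x_1+x_2$, by \eqref{ecap}.
\item For each $j\ge3$, the polynomial $g_j(x_j)$, by \eqref{efar}. Here $g_j$ is the characteristic polynomial of $x_{j-2}$ on the space $L(X')$, which is finite-dimensional by induction.
\item The polynomial $p\,f(x_1)$, with $p$ from Lemma \ref{lkey} and $f$ from Lemma \ref{lrec}. Indeed, $L(X)p$ lies in the image of $M'$, and $M'f(x_1)x_1^k\ccup_1=0$ by \eqref{eloop}.
\end{itemize}
Consider the top degree parts of these polynomials. The common zeros of those in the first two items lie on the line $\C\xi$, and the last one does not vanish on $\C\xi\setminus\{0\}$. So $\gr J$ has no zeros outside the origin. Hence $\dim S/J=\dim S/\gr J<\infty$, and $L(X)/R$ is finite-dimensional.
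\end{proof}

\begin{corollary}\label{clength}
Let $X$ be indecomposable of size $(r,s)$, and suppose that $N=N(\chi,\psi,X)$ is nonzero. Then $N$ has finite length if and only if $\psi$ is not rational and no solution of \eqref{estar} of size $(r,s)$ contains a cancelling pair.
\end{corollary}

\begin{proof}
Take a solution of size $(r,s)$, and let $E$ and $\varepsilon$ be as in the second half of the proof of Theorem \ref{tN}. For $0\ne v\in E\varepsilon$, the bimodule $N$ maps onto $\Delta_\psi(vH_{r,s})$, so it does not have finite $K$-type. If $\psi$ is rational, then $N$ has infinite length by Theorem \ref{trat}.

The module $E$ has a composition factor $E'$ with $E'\varepsilon\neq0$, and then $L_\psi(E')$ is a quotient of $N$. If the solution contains a cancelling pair $(a,-a)$, then varying $a$ gives infinitely many non-isomorphic irreducible quotients. So $N$ again has infinite length.

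Suppose that neither case occurs. Then $N$ vanishes on the words $X'$ of length less than $r+s$. Indeed, if $N(X')\ne0$, then there is a Brauer diagram $X'\to[r,s]$, and $N(\chi,\psi,X')\neq0$. The solution provided by Theorem \ref{tN} could then be enlarged to size $(r,s)$ by cancelling pairs. So by \eqref{euniv}, $N$ is a quotient of $\Delta_\psi(E_0)$, where $E_0=N([r,s])$ is a cyclic $H_{r,s}$-module.

By Lemma \ref{lcenter}(2), the content of any simple quotient of $E_0$ solves \eqref{estar}. Exponentials are linearly independent, so a solution of size $(r,s)$ without cancelling pairs is unique up to $S_r\times S_s$. Thus $E_0$ is a finite module over the center of $H_{r,s}$ supported at one point, and $\dim E_0<\infty$. By Theorem \ref{tirr}, $\Delta_\psi(E_0)$ has finite length.
\end{proof}

\subsection{Integer $t$: the abelian envelope}

Let $t\in\Z$. We use the following result of Coulembier. For $GL$ the envelope was first constructed in \cite{EHS}.

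\begin{theorem}[{\cite[Theorems A and 2.3.1, Section 3]{C}}]\label{tcoul}
\begin{enumerate}
\item For each morphism $f$ in $\cc$ there is a nonzero $T\in\cc$ such that $f_T=f\otimes \mathrm{id}_T$ is split, that is, $f_Tgf_T=f_T$ for some $g$.
\item The category $\cc$ has an abelian envelope $\cv$. The category $\Ind(\cv)$ is the full subcategory of $\hcc$ of sheaves for a linear Grothendieck topology, and it contains $\cc$. Sheafification $\Phi:\hcc\to\Ind(\cv)$ is exact, symmetric monoidal, and left adjoint to the inclusion.
\end{enumerate}
\end{theorem}

Define $\hc^\cv_{\chi,\psi}$ and $N^\cv(\chi,\psi,X)$ as before, with $\Ind(\cv)$ in place of $\hcc$. Both $\Phi$ and the inclusion take bimodules to bimodules and preserve central characters. Since $\Phi$ preserves colimits, $N^\cv(\chi,\psi,X)=\Phi N(\chi,\psi,X)$.

\begin{lemma}\label{lsheaf}
Let $E$ be an $H_{r,s}$-module, and view a nonzero $v\in E$ as a map $[r,s]\to\Delta_\psi(E)$ in $\hcc$. Then $\Phi(v)\ne0$.
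\end{lemma}

\begin{proof}
Write $\Delta_\psi(E)$ as the cokernel in $\hcc$ of a map $P_1\to P_0$ between direct sums of words, and lift $v$ to $\tilde v:[r,s]\to P_0$. Suppose that $\Phi(v)=0$. The object $[r,s]$ is compact in $\Ind(\cv)$. So the map $P_1\to P_0$ restricts to a map $f:A_1\to A_0$ of finite subsums, such that $\tilde v$ lands in $A_0$ and becomes zero in the cokernel of $f$ in $\cv$.

Choose $T$ and $g$ as in Theorem \ref{tcoul}(1). The map $1-f_Tg$ factors through $\coker f_T=(\coker f)\otimes T$, so $\tilde v_T=f_Tg\tilde v_T$. This is an equality in $\cc$, and it gives $v\otimes\mathrm{id}_T=0$ in $\hcc$.

We may replace $T$ by an indecomposable summand, which is a summand of some word $W$. The evaluation of $T$ gives a nonzero map $\eta:W\otimes W^*\to T\otimes T^*\to\one$, and $v\circ(\mathrm{id}_{[r,s]}\otimes\eta)=0$. But $\mathrm{id}_{[r,s]}\otimes\eta$ is a nontrivial linear combination of cap diagrams. This contradicts \eqref{estd}.
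\end{proof}

\begin{theorem}\label{tenv}
Theorem \ref{tN} holds for $N^\cv(\chi,\psi,X)$, and $\hc^\cv_{\chi,\psi}\ne0$ if and only if \eqref{estar} has a solution. If $\psi$ is not rational, then $\Phi$ is an equivalence $\hc_{\chi,\psi}\to\hc^\cv_{\chi,\psi}$.
\end{theorem}

\begin{proof}
If $N(\chi,\psi,X)=0$, then $N^\cv(\chi,\psi,X)=0$. Otherwise, the map $N(\chi,\psi,X)\to\Delta_\psi(E)$ constructed in the proof of Theorem \ref{tN} stays nonzero under $\Phi$, by Lemma \ref{lsheaf}. This gives the first claim. The second follows, since a nonzero object of $\hc^\cv_{\chi,\psi}$ receives a nonzero map from some $N^\cv(\chi,\psi,[r,s])$.

Suppose that $\psi$ is not rational. Let $0\ne M\in\cb_\psi$, and choose $[r,s]$ of minimal length with $E=M([r,s])\ne0$. The map $\Delta_\psi(E)\to M$ is injective by Theorem \ref{tirr}, so $\Phi M\ne0$ by Lemma \ref{lsheaf}. Now for any $M\in\cb_\psi$, the kernel and the cokernel of $M\to\Phi M$ lie in $\cb_\psi$ and are killed by $\Phi$. Hence they are zero. So every object of $\cb_\psi$ is a sheaf, and $\cb_\psi$ coincides with its counterpart in $\Ind(\cv)$.
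\end{proof}

\begin{remark}\label{renv}
Theorem \ref{tclass} can fail in $\Ind(\cv)$ when $\psi$ is rational. Let $G=GL$ and $t=0$. For $a\in\C$, let $\g$ act on both sides of the simple object $\one\in\cv$ by $a$ times the trace. Then $\omega^V_k$ acts by $a^kt=0$, so these non-isomorphic bimodules share one central character $\psi$. All of them are irreducible quotients of $U_\psi=\Delta_\psi(\C)$ in $\Ind(\cv)$.
\end{remark}

\subsection{Summary}

We can now state the main result in full. By Remark \ref{rsp} it also covers $Sp_t$.

\begin{theorem}\label{tmain}
Let $t$ be any complex number, and let $\chi,\psi$ be central characters.
\begin{enumerate}
\item For $G=GL$, the isomorphism classes of irreducible bimodules in $\hc_{\chi,\psi}$ correspond bijectively to the pairs of multisegments $(\mm,\nn)$ with
$$
\chi(u)-\psi(u)=\sum_{b\in\mm}e^{bu}-\sum_{c\in\nn}e^{-cu}.
$$
For $G=O$, they correspond bijectively to the multisegments $\mm$ with
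$$
\chi(u)-\psi(u)=\sum_{b\in\mm}(e^{bu}-e^{-bu}).
$$
\item We have $\hc_{\chi,\psi}\ne0$ if and only if \eqref{estar} has a solution. For $X$ indecomposable of size $(r,s)$, we have $N(\chi,\psi,X)\ne0$ if and only if \eqref{estar} has a solution of size $(r,s)$. For $t\in\Z$ both statements also hold in the abelian envelope.
\item The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $(e^{u/2}-e^{-u/2})^2\psi(u)$ is an integer combination of exponentials;
\item[(b)] every irreducible Harish-Chandra bimodule with right central character $\psi$ has finite $K$-type;
\item[(c)] some nonzero Harish-Chandra bimodule with right central character $\psi$ has finite $K$-type;
\item[(d)] the bimodule $U_\psi$ has infinite length;
\item[(e)] the algebra $U_\psi$ is not simple.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Theorems \ref{tclass} and \ref{tzel}. Part (2) follows from part (1) and Theorems \ref{tN} and \ref{tenv}.

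In part (3), (a) implies (b) by Theorem \ref{trat}, and (b) implies (c) by taking $L_\psi(\C)$. Also (b) implies (d), since $U_\psi$ is standard and so does not have finite $K$-type. Clearly (d) implies (e). Suppose that (a) fails. By Theorem \ref{tirr}, $U_\psi$ is irreducible, so (e) fails. By the same theorem, every nonzero Harish-Chandra bimodule with right central character $\psi$ has a nonzero standard quotient, so (c) fails.
\end{proof}

\noindent
\textit{Examples.} Let $G=GL$.

(1) Suppose that $\chi(u)-\psi(u)=e^{bu}+e^{(b+1)u}$. Exactly two irreducible bimodules have $\nn=\emptyset$. They come from the two one-dimensional $H_2$-modules with content $(b,b+1)$, and they are generated by the images of $S^2V$ and $\Lambda^2V$. Adding cancelling pairs gives a continuum of further irreducible bimodules, here and in every nonzero $\hc_{\chi,\psi}$.

(2) Let $\psi(C_k)=0$ for all $k\ge1$. Then $\delta(u)^2\psi(u)=t(e^{u/2}-e^{-u/2})$. So $U_\psi$ is simple if and only if $t\notin\Z$.

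(3) Let $\psi$ be rational, and let $f$ be the denominator of $\psi(B^V(z))$ in lowest terms. The elements of $U_\psi(V\otimes V^*)$ are the maps $\ccap_1g(x_1)$ with $g\in\C[x]$. Such a map lands in the maximal ideal of $U_\psi$ exactly when it is killed by all $x_1^k\ccup_1$. By \eqref{eloop}, this means that $f$ divides $g$. So the simple quotient of $U_\psi$ satisfies $\dim\Hom(\g,L_\psi(\C))=\deg f$.

\end{document}
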